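# Convergent Solutions to Hulthén- and Morse-Type Potentials by the Asymptotic Iteration Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Asymptotic Iteration Method gives all s-wave bound states of every potential that is rational in $e^{-\delta r}$, vanishes at infinity, is finite for $r>0$, and has at most a Coulomb or repulsive inverse-square singularity at the origin. The Hulthén and Morse solutions of Bayrak and Boztosun are cases in which the iteration terminates. In general, the roots converge to the spectrum defined by the two singular points nearest to the evaluation point. We find the exact geometric rate and show that the midpoint is the best evaluation point. For perturbed Morse potentials on the whole line we obtain an explicit threshold for the evaluation point. The usual choice, the minimum of the potential, can lie on the wrong side of it.

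## I. Introduction

The Hulthén potential models screened interactions, and the Morse potential models molecular vibrations. Bayrak and Boztosun [1] obtained the s-wave energies and wave functions of the deformed Hulthén and Morse potentials with the Asymptotic Iteration Method (AIM) of Çiftçi, Hall and Saad [2]. Nonzero angular momenta have been treated with approximations of the centrifugal term that preserve exact solvability [3]. Hall, Saad and Sen [4] gave normalized eigenfunctions and Darboux extensions for the deformed Hulthén potential.

The AIM solutions in [1,3] rely on termination of the iteration. Termination is generally lost when Hulthén and Morse terms are added, or when the Morse potential is perturbed [5]. It is also lost when the condition at $r=0$ is imposed on the Morse potential, or on the Hulthén potential with deformation $q<1$. The prescription quoted in [1] is then to evaluate the termination condition at the minimum of the potential or at the maximum of the asymptotic wave function, and to follow its roots.

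This prescription has lacked a proof. Its numerical behaviour and its relation to power series were studied in [6], and Cho *et al.* [7] list the best choice of evaluation point as an open problem. Ismail and Saad [8] settled the constant-coefficient case and asked for a rigorous theory beyond it. Batic and Nowakowski [9] gave continued-fraction criteria for convergence of the AIM ratio $s_k/\lambda_k$.

The closest rigorous results go back to Nörlund and Perron [10]; see also Camacho and Movasati [11]. For a generic Fuchsian equation, the ratio converges to minus the logarithmic derivative of the solution holomorphic at the nearest singular point. This happens at every energy, so it does not select eigenvalues. Connection coefficients have been extracted from Taylor coefficients in [12]. Wrong limits are known for the related Hill determinant method, where they are explained by dominant solutions of a recurrence [13].

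Here we determine the limit of the AIM roots themselves. Section II proves a general convergence theorem. Section III applies it to potentials rational in $e^{-\delta r}$, then treats the deformed Hulthén and Morse cases, including the irregular singular point of the latter. Section IV summarizes the results and their limits.

## II. Convergence of the Asymptotic Iteration Method (AIM)

### A. Energy Eigenvalues

For the equation
$$f''=\lambda_0(y)f'+s_0(y)f,\tag{1}$$
the AIM forms
$$\lambda_k=\lambda_{k-1}'+s_{k-1}+\lambda_0\lambda_{k-1},\qquad s_k=s_{k-1}'+s_0\lambda_{k-1}.\tag{2}$$
It approximates the eigenvalues of a parameter $\varepsilon$ by the roots of
$$\Delta_k=\lambda_ks_{k-1}-\lambda_{k-1}s_k\quad\text{at }y=y_0 .\tag{3}$$

Write $t_n(f)=f^{(n)}(y_0)/n!$, $W(f,g)=(fg'-f'g)(y_0)$ and $\|f\|=|f(y_0)|+|f'(y_0)|$. Equation (2) says that $f^{(k+2)}=\lambda_kf'+s_kf$ for every solution. Hence, for any two solutions with $W(u,v)=1$,
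$$D_n:=\frac{\Delta_{n-1}}{n!\,(n+1)!}=t_n(u)\,t_{n+1}(v)-t_{n+1}(u)\,t_n(v).\tag{4}$$

We make two assumptions.

* The coefficients $\lambda_0,s_0$ are holomorphic for $\varepsilon$ in a domain $\Omega$ and $|y-y_0|<L\le\infty$, except for at most simple poles at finitely many fixed points $c_j\ne y_0$.
* No exponent $\mu_j(\varepsilon)=1+\operatorname{Res}_{c_j}\lambda_0$ takes a positive integer value in $\Omega$.

Number the poles so that the distances $d_j=|c_j-y_0|$ are nondecreasing, and put $d_j=L$ beyond the last pole. The Frobenius recurrence at $c_j$ has leading coefficient $n(n-\mu_j)\ne0$. There is therefore a unique solution $u_j$ holomorphic at $c_j$ with $u_j(c_j)=1$, and it is holomorphic in $\varepsilon$.

Cut the disc along the rays $c_j+s(c_j-y_0)e^{i\eta}$, $s\geq0$, with $\eta>0$ small enough that they are disjoint. All solutions are single-valued on the cut disc. Below, estimates are uniform on a closed disc $K\subset\Omega$, and $C,M$ denote constants.

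The first lemma is a form of the Nörlund–Perron asymptotics that is uniform in $\varepsilon$, including values where logarithms occur. Its proof uses the Hankel contours of singularity analysis [14].

**Lemma 1.** *Let $\varrho<L$ differ from all $d_j$. Every solution satisfies*
$$t_n(f)=\sum_{d_j<\varrho}W(u_j,f)\,A^j_n+O(\varrho^{-n}\|f\|),\tag{5}$$
*where $A_n^j$ is holomorphic in $\varepsilon$, independent of $f$, and*
$$A_n^j=C_j(\varepsilon)\,n^{-\mu_j-1}(c_j-y_0)^{-n}\,(1+o(1)),\tag{6}$$
*with $C_j$ holomorphic and without zeros.*

*Proof.* Fix an integer $N\ge1+\max(0,\operatorname{Re}\mu_j)$ for all $j$ and all $\varepsilon\in K$. For $n\ge N$,
$$t_n(f)=\frac{(n-N)!}{n!}\,\frac1{2\pi i}\oint f^{(N)}(y)\,(y-y_0)^{N-n-1}dy .$$
Expand the contour into the circle of radius $\varrho$ and one loop around each cut. The circle gives the remainder in (5). The loop around $c_j$ is a linear functional on the two-dimensional solution space. It vanishes on $u_j$, which is holomorphic across that cut. It is therefore a multiple $A_n^j$ of $W(u_j,\cdot)$.

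To compute $A_n^j$, drop the index $j$ and take a solution $v$ with $W(u,v)=1$ and $\|v\|$ bounded. Put $\zeta=(c-y)/(c-y_0)$. Abel's formula gives, near $c$,
$$(v/u)'=u^{-2}\exp\int_{y_0}^y\lambda_0=\zeta^{\mu-1}\phi(y),$$
where $\phi$ is holomorphic and $\phi(c)\neq0$. In particular, $v/u=O(|\zeta|^{\min(\operatorname{Re}\mu,0)-1/2})$. Leibniz's rule and the choice of $N$ now give
$$v^{(N)}=H\zeta^{\mu-N}+O(|\zeta|^{\operatorname{Re}\mu-N+1/2}),\qquad H=\phi(c)(y_0-c)^{1-N}\prod_{i=1}^{N-1}(\mu-i)\neq0 .$$

Let the loop pass around $c$ at $|\zeta|=1/n$, and set $\zeta=s/n$. Along the cut, $|1-\zeta|\ge1+|\zeta|\cos\eta$. The main term therefore tends, after rescaling, to Hankel's integral
$$\frac1{2\pi i}\int e^ss^{\mu-N}ds=\frac1{\Gamma(N-\mu)}\ne0 .$$
The error term is smaller by $O(n^{-1/2})$, and the part of the loop away from $c$ is exponentially smaller. This proves (6), with $C_j=\pm H(c-y_0)^N/\Gamma(N-\mu)$. ∎

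We also need to rule out cancellation between two terms of equal size.

**Lemma 2.** *Let $|X_n/Y_n|$ be bounded above and away from zero, and let $X_{n+1}Y_n/(X_nY_{n+1})\to\chi\ne1$. If $\alpha X_n+\alpha'Y_n=o(Y_n)$, then $\alpha=\alpha'=0$.*

*Proof.* If $\alpha\neq0$, then $X_n/Y_n$ has a nonzero limit, which forces $\chi=1$. So $\alpha=0$, and then $\alpha'=0$. ∎

Insert (5) into (4) and use the identity
$$W(u_i,u)W(u_j,v)-W(u_j,u)W(u_i,v)=W(u_i,u_j).$$
The terms containing the same pole twice cancel, leaving
$$D_n=\sum_{i<j,\ d_j<\varrho}W(u_i,u_j)\,B_n^{ij}+O\big(n^M(d_1\varrho)^{-n}\big),\tag{7}$$
where
$$B_n^{ij}=A_n^iA_{n+1}^j-A_{n+1}^iA_n^j=A_n^iA_n^j\left[\frac1{c_j-y_0}-\frac1{c_i-y_0}+o(1)\right].\tag{8}$$

**Theorem 1.** *Suppose there are at least two poles.*

*(a) Let $d_2/d_3<\theta<1$. For large $k$ there are holomorphic functions $\mathcal N_k$ without zeros on $K$ such that*
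$$\Delta_k/\mathcal N_k=W(u_1,u_2)+O(\theta^k).$$
*If $W(u_1,u_2)\not\equiv0$, the AIM roots converge to its zeros, with multiplicity, and have no other accumulation point in $\Omega$.*

*(b) Let $d_2<d_3$ and let $\varepsilon_*$ be a simple zero of $W(u_1,u_2)$. Let $\rho\geq d_3$ be the radius of convergence at $y_0$ of $f_*=u_1(\cdot,\varepsilon_*)$. The root $\varepsilon_k$ of $\Delta_k$ near $\varepsilon_*$ satisfies*
$$\limsup_{k\to\infty}|\varepsilon_k-\varepsilon_*|^{1/k}\le d_2/\rho,\tag{9}$$
*with equality if $d_1<d_2$.*

*(c) Let $d_1<d_2=d_3<d_4$, and let $\mu_2,\mu_3$ be constants with equal real parts. Roots $\varepsilon_k$ can converge to $\varepsilon_*\in\Omega$ only if $u_1,u_2,u_3$ are proportional at $\varepsilon_*$.*

Throughout, convergence refers to a sequence containing one root of $\Delta_k$ for every large $k$.

*Proof.* (a) Choose $d_2/\theta<\varrho<d_3$, so that the sum in (7) has one term. By (6) and (8), $B_n^{12}$ has no zeros for large $n$, and its modulus is $(d_1d_2)^{-n}$ up to powers of $n$. Divide by it and apply Hurwitz's theorem.

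(b) The function $f_*$ is holomorphic across both cuts, so $\rho\ge d_3$. Since the zero is simple, part (a) shows that $|\varepsilon_k-\varepsilon_*|$ lies between constant multiples of $|D_{k+1}/B_{k+1}^{12}|$ at $\varepsilon_*$. Take $u=f_*$ in (4). Lemma 1 gives $|t_n(v)|\le Cn^Md_1^{-n}$, so
$$|\varepsilon_k-\varepsilon_*|\le Ck^Md_2^{\,k}\big(|t_{k+1}(f_*)|+|t_{k+2}(f_*)|\big).\tag{10}$$
This proves (9).

If $d_1<d_2$, then $t_n(v)\sim A_n^1$, and (4) telescopes for large $n$:
$$\frac{t_n(f_*)}{t_n(v)}=\sum_{i\ge n}\frac{D_i}{t_i(v)\,t_{i+1}(v)}.$$
Let $\Lambda=\limsup|D_n(\varepsilon_*)|^{1/n}$. We already have $\Lambda\le1/(d_1\rho)$, so $\Lambda d_1^2<1$. The series then gives $d_1/\rho\le\Lambda d_1^2$. Hence $\Lambda=1/(d_1\rho)$, and the rate $\Lambda d_1d_2$ equals $d_2/\rho$.

(c) Take $d_3<\varrho<d_4$ and divide (7) by $A_n^1$. The terms $B_n^{12}$ and $B_n^{13}$ dominate. At $\varepsilon=\varepsilon_{n-1}$ we obtain $\alpha X_n+\alpha'Y_n=o(Y_n)$, where
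$$X_n=n^{-\mu_2-1}(c_2-y_0)^{-n},\qquad Y_n=n^{-\mu_3-1}(c_3-y_0)^{-n}.$$
Here $\alpha$ and $\alpha'$ are nonzero multiples of $W(u_1,u_2)$ and $W(u_1,u_3)$ at $\varepsilon_*$. Apply Lemma 2 with $\chi=(c_3-y_0)/(c_2-y_0)$. ∎

### B. Energy Eigenfunctions

At a root $\varepsilon_k$, equation (4) provides a solution $f_k\ne0$ with $t_{k+1}(f_k)=t_{k+2}(f_k)=0$. Its Taylor polynomial is built from the AIM sequences:
$$P_k(y)=\sum_{n=0}^k\big[\lambda_{n-2}f_k'+s_{n-2}f_k\big](y_0)\,\frac{(y-y_0)^n}{n!},\tag{11}$$
where $\lambda_{-2}=s_{-1}=0$ and $\lambda_{-1}=s_{-2}=1$.

**Proposition 1.** *In the setting of Theorem 1(b), and with a suitable normalization, $P_k=f_*+O(\theta^k)$ uniformly on the closed disc $|y-y_0|\le d_2$, for every $\theta>d_2/d_3$.*

*Proof.* We may take $\theta<1$ and $d_2/\theta<\varrho<d_3$. Normalize by $\|f_k\|=1$. Equation (5) at $n=k+1$ and $n=k+2$ is a linear system for $W(u_1,f_k)$ and $W(u_2,f_k)$. By (6) and (8), it gives
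$$W(u_j,f_k)=O\big(k^M(d_j/\varrho)^k\big),\qquad j=1,2.$$
Since also $\varepsilon_k-\varepsilon_*=O(\theta^k)$, a bounded rescaling makes $\|f_k-f_*\|=O(\theta^k)$.

The remainder in (5) is linear in the initial data and holomorphic in $\varepsilon$. Cauchy's estimate in $\varepsilon$ therefore gives, for $n\le k$,
$$|t_n(f_k)-t_n(f_*)|\le Ck^{M}\sum_{j=1,2}(d_j/\varrho)^kd_j^{-n}+C\theta^k\varrho^{-n}.$$
Multiplying by $d_2^n$ and summing over $n\le k$ gives $O(\theta^k)$. The tail of the series for $f_*$ is also $O(\theta^k)$. ∎

## III. Calculation of the Energy Eigenvalues and Eigenfunctions

For a particle of mass $m$, set
$$x=\delta r,\qquad y=e^{-x},\qquad E=-\frac{\hbar^2\delta^2}{2m}\varepsilon^2,\qquad V=\frac{\hbar^2\delta^2}{2m}U(y).$$
The reduced s-wave equation is
$$\frac{d^2R}{dx^2}=\Big(y\frac d{dy}\Big)^2R=(U+\varepsilon^2)R.\tag{12}$$

Let $U$ be any real rational function with $U(0)=0$, with no pole in $[0,1)$, and with
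$$\lim_{y\to1}(1-y)^2U=\nu(\nu-1),\qquad \nu\ge1 .$$
A bound state decays at infinity and behaves as $x^\nu$ at the origin. The class also covers $\ell\ne0$ with Pekeris or Greene–Aldrich type replacements of the centrifugal term, of any order, once their value at $y=0$ is absorbed in the energy.

We write
$$R=y^\varepsilon(1-y)^\nu e^{-by}\prod_c(1-y/c)^{\nu_c}\,f(y),\tag{13}$$
where $b$ is real and $c$ runs over the poles of $U$ other than $1$. At a pole of order at most two, choose $\nu_c$ by
$$\nu_c(\nu_c-1)=\lim_{y\to c}(1-y/c)^2U,\qquad \operatorname{Re}\nu_c\ge\tfrac12.$$
At a higher pole put $\nu_c=0$.

Let $Q$ be the logarithmic derivative of the prefactor in (13). Then $f$ satisfies (1) with
$$\lambda_0=-2Q-\frac1y,\qquad s_0=\frac{U+\varepsilon^2}{y^2}-Q'-Q^2-\frac Qy .\tag{14}$$
The double poles cancel at $0$, at $1$, and at each $c$ of order at most two. The exponents there are $-2\varepsilon$, $1-2\nu$ and $1-2\nu_c$. None is a positive integer in $\Omega=\{\operatorname{Re}\varepsilon>0\}$.

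The solution holomorphic at $0$ gives the decaying solution $R_\infty$ of (12). The one holomorphic at $1$ gives the regular solution $R_0$. Their Wronskian vanishes exactly at the bound states, and integration against $\bar R$ shows that these values of $\varepsilon$ are real.

The zeros are also simple. With a dot for $\partial_\varepsilon$, equation (12) gives $(R\dot R_x-R_x\dot R)_x=2\varepsilon R^2$. Normalize so that $R_0=R_\infty=R$ is real at the zero. Integrating from both ends gives
$$\partial_\varepsilon\big(R_\infty R_{0,x}-R_{\infty,x}R_0\big)=2\varepsilon\int R^2dx\ne0.\tag{15}$$

Call $y_0\in(0,1)$ *admissible* if the closed disc $|y-y_0|\le\max(y_0,1-y_0)$ contains no pole of $U$ other than $1$.

**Theorem 2.** *Let $U$ belong to the class above.*

*(a) If $y_0$ is admissible, exactly one AIM root converges to each bound-state value $\varepsilon_*$, and the roots have no other accumulation point in $\Omega$. With $\rho(y_0)$ the radius of convergence of the corresponding $f_*$,*
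$$\limsup_{k\to\infty}|\varepsilon_k-\varepsilon_*|^{1/k}\le\frac{\max(y_0,1-y_0)}{\rho(y_0)}<1,$$
*and the first relation is an equality for $y_0\ne\frac12$. The wave functions obtained from (11) and (13) converge geometrically and uniformly on $r\ge0$.*

*(b) If any point is admissible, so is $y_0=\frac12$, that is, $r_0=\delta^{-1}\ln2$. For every level whose $f_*$ is not entire, it gives a strictly better rate than any other admissible point.*

*(c) Suppose all poles of $U$ have order at most two. For all but finitely many inadmissible $y_0$, the roots can converge in $\Omega$ only to values at which a nonzero solution is holomorphic at the two nearest singular points. At least one of these points is neither $0$ nor $1$.*

*(d) For every $U$ in the class, all levels and wave functions are obtained with geometric convergence by applying the AIM at $\xi_0=\frac12$ in the variable $\xi$ defined by*
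$$y=\frac12+\frac{\operatorname{artanh}\kappa(2\xi-1)}{2\operatorname{artanh}\kappa},\tag{16}$$
*provided $\kappa<1$ is close enough to $1$.*

*Proof.* (a) Take $L$ to be the distance from $y_0$ to the nearest pole of $U$ other than $1$. Apply Theorem 1 and Proposition 1, using (15). The disc in Proposition 1 contains $[0,1]$.

(b) Every disc in the definition of admissibility contains $|y-\frac12|\le\frac12$, so $\frac12$ is admissible. For admissible $y_0=\frac12\pm s$ with $s>0$, we have $\rho(y_0)\le\rho(\frac12)+s$. Since $\frac12<\rho(\frac12)<\infty$, the rate at $y_0$ is at least
$$\frac{\frac12+s}{\rho(\frac12)+s}>\frac{\frac12}{\rho(\frac12)} .$$

(c) Two singular points that are not complex conjugates are equidistant from at most one real $y_0$. Exclude these finitely many points. Some other pole is then strictly nearer than $0$ or $1$. Either $d_2<d_3$ and Theorem 1(a) applies, or $c_2,c_3$ are a conjugate pair and Theorem 1(c) applies.

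(d) The map (16) is univalent for $|2\xi-1|<1/\kappa$ and fixes $0$ and $1$. It therefore preserves the simple poles and the exponents there. It sends $|\xi-\frac12|\le\frac12$ into
$$\Big\{\,|y-\tfrac12|\le\tfrac12,\quad |\operatorname{Im}y|\le\frac{\pi}{8\operatorname{artanh}\kappa}\Big\}.$$
This set shrinks to $[0,1]$ as $\kappa\to1$, so eventually it contains no other pole. Theorem 1 and Proposition 1 then apply with $d_1=d_2=\frac12<d_3$. ∎

### A. Deformed Hulthén Potential Case

Here
$$U=-\frac{\beta^2y}{1-qy}.$$
The prefactor $y^\varepsilon(1-qy)$ of [1] leaves only the singular points $0$ and $1/q$, and the iteration terminates at
$$\varepsilon=\frac{\beta^2/q-(n+1)^2}{2(n+1)},\qquad n=0,1,2,\dots\tag{17}$$
The positive values in (17) are the radial levels when $q=1$. For $0<q<1$ they are the levels on $x>\ln q$, the interval used in [4]. The condition $R(0)=0$ has not entered.

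For $q<1$, $q\neq0$, the prefactor (13) with $b=0$ is $y^\varepsilon(1-y)(1-qy)$. It gives a Heun equation with
$$\lambda_0=-\frac{2\varepsilon+1}y+\frac2{1-y}+\frac{2q}{1-qy},$$
$$s_0=\frac{(2\varepsilon+1)q-\beta^2}{y(1-qy)}+\frac{2\varepsilon+1}{y(1-y)}-\frac{2q}{(1-y)(1-qy)}.$$
Its solution holomorphic at $0$ is ${}_2F_1(\alpha_+,\alpha_-;2\varepsilon+1;qy)/(1-y)$, where $\alpha_\pm=\varepsilon+1\pm\sqrt{\varepsilon^2+\beta^2/q}$. The radial levels thus satisfy the standard condition
$${}_2F_1(\alpha_+,\alpha_-;2\varepsilon+1;q)=0 .$$

The only other finite singular point is $1/q$. Theorem 2 shows that the AIM at $y_0=\frac12$ finds every one of these levels, with
$$\limsup_{k\to\infty}|\varepsilon_k-\varepsilon_*|^{1/k}\le\frac{|q|}{2-q}.\tag{18}$$
For the Woods–Saxon value $q=-1$, the bound is $1/3$. For a sum of Hulthén terms with deformations $q_i<1$, plus Morse terms with the same $\delta$, the bound is $\max_i|q_i|/(2-q_i)$.

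For a single term, the admissible points of $(0,1)$ are
$$y_0<\frac1{2q}\quad(q>0),\qquad y_0>\frac12\Big(1+\frac1q\Big)\quad(q<0).$$
If the relevant inequality is strictly reversed, $1/q$ is one of the two nearest singular points. By Theorem 1(a), a radial level is then a limit of AIM roots only if $f_*$ is also holomorphic at $1/q$. In that case $f_*$ is entire, and hence a polynomial, because infinity is a regular singular point. Thus every level not of the form (17) is lost.

The customary rule can select such a point. For $\frac12<q<1$, the logarithmic derivative of the prefactor is decreasing on $(0,1)$. At $y=1/(2q)$ it equals
$$2q\Big(\varepsilon-\frac{2q}{2q-1}\Big).$$
The maximum of the asymptotic wave function is therefore inadmissible for every level with $\varepsilon>2q/(2q-1)$.

### B. Morse Potential Case

The Morse potential and its perturbations [5] are real polynomials
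$$U=\sum_{j=1}^pa_jy^j,\qquad a_p>0,$$
with $p=2$ for the Morse potential itself.

On the half-line, where the effect of the condition at $r=0$ was examined by ter Haar [15], every $y_0\in(0,1)$ is admissible. The function $f_*$ is entire. For $p\geq2$ it has order at most $p/2$, by Gronwall's inequality along rays. Equation (10) then gives
$$|\varepsilon_k-\varepsilon_*|\le k^{-(2/p-o(1))k}.\tag{19}$$

The closed Morse formula of [1] belongs instead to the whole line $0<y<\infty$, with
$$R=y^\varepsilon e^{-by}f(y),\qquad b>0 .\tag{20}$$
The second boundary is now an irregular singular point, so Theorem 1 does not apply. We keep (20) and treat every $p\ge3$ and $y_0>0$. Define
$$\gamma=\begin{cases}b,&p=3,\\[3pt] b+\sqrt{a_4}\,\Big(y_0+\dfrac{a_3}{2a_4}\Big),&p=4,\\[8pt] \sqrt{a_p}\,\Big(y_0+\dfrac{a_{p-1}}{(p-2)a_p}\Big),&p\ge5,\end{cases}\tag{21}$$
and put
$$h=p/2,\qquad \sigma=\max(1,h-1),\qquad \tau_n=(n/\sqrt{a_p})^{1/h},\qquad \omega=e^{2\pi i/p}.$$

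**Theorem 3.** *Apply the AIM with (20), and consider its roots in $\operatorname{Re}\varepsilon>0$.*

*(a) If $\gamma>0$, exactly one root converges to each bound-state value $\varepsilon_*$ on the whole line, and there is no other accumulation point. Moreover,*
$$\limsup_{k\to\infty}\frac{\ln|\varepsilon_k-\varepsilon_*|}{\tau_k^\sigma}=-\gamma\Big(1-\cos\frac{2\pi}p\Big).\tag{22}$$

*(b) If $\gamma<0$ and $p$ is even, the roots converge instead to the bound-state values of the potential $U(-y)$, and have no other accumulation point.*

*(c) If $\gamma<0$ and $p$ is odd, no sequence of roots converges in the half-plane.*

*Proof.* **Step 1: solutions at infinity.** Work on the Riemann surface of $\ln y$. For large $|y|$, let $S$ be a primitive of $\sqrt U/y$ that is real on the positive axis. In the variable $S$, the function $\Psi=U^{1/4}R$ satisfies $\Psi_{SS}=(1+O(S^{-2}))\Psi$.

The Liouville–Green theorem [16, Ch. 6] therefore gives, for each integer $j$, a solution $Y_j$ of (12), entire in $\varepsilon$, with
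$$Y_j=y^{-p/4}e^{-(-1)^jS(y)}(1+o(1))\qquad(y\to\infty).\tag{23}$$
This holds uniformly on closed subsectors of $|\arg y-2\pi j/p|<3\pi/p$, locally uniformly in $\varepsilon$, and it may be differentiated.

Let $[f,g]=y(fg'-f'g)$. Then $[Y_j,Y_{j+1}]=2(-1)^j\sqrt{a_p}$. Let $u$ be the entire solution of (1) with $u(0)=1$. Put $J=y^\varepsilon e^{-by}u$ and $F_j(\varepsilon)=[J,Y_j]$, so that
$$J=\frac{F_{j+1}Y_j-F_jY_{j+1}}{2(-1)^j\sqrt{a_p}}.\tag{24}$$

Since $J\ne0$, the functions $F_j$ and $F_{j+1}$ have no common zero. Since $J(e^{2\pi i}y)=e^{2\pi i\varepsilon}J(y)$, the functions $F_j$ and $F_{j+p}$ have the same zeros. The zeros of $F_0$ are the bound-state values, and they are simple by the computation in (15).

**Step 2: Taylor coefficients.** Put $z=y-y_0$ and compute $t_n(u)$ by Cauchy's formula on $|z|=\tau_n$. Let $M_n=e^{n/h}\tau_n^{-n}$, and fix a small $\eta>0$.

By (23) and (24),
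$$|u|\le\exp\big\{(n/h)\,(|\cos(h\arg z)|+o(1))\big\}$$
on the circle. The part outside the arcs $|\arg z-2\pi j/p|\le\eta$ thus contributes $O(e^{-\eta' n}M_n)$ for some $\eta'>0$. On the $j$th arc, the recessive term $Y_j$ in (24) obeys the same bound. Hence
$$t_n(u)=\sum_{-p/2<j\le p/2}F_jI_n^j+O(e^{-\eta'n}M_n).\tag{25}$$
Here $I_n^j$ is holomorphic in $\varepsilon$. Up to a nonzero constant, it is the integral over the $j$th arc of
$$z^{-\varepsilon-p/4-n-1}e^{H_j(z)}(1+o(1)),\qquad H_j(z)=(-1)^jS(y_0+z)+bz .$$

Expanding $S$ gives
$$S(y_0+z)=\sqrt{a_p}\left[\frac{z^h}h+\Big(y_0+\frac{a_{p-1}}{(p-2)a_p}\Big)z^{h-1}\right]+o(|z|^{h-1}).$$
Since $\omega^{jh}=(-1)^j$, it follows that
$$H_j(\omega^js)=\sqrt{a_p}\,\frac{s^h}h+\gamma_js^\sigma+o(|s|^\sigma),\qquad\operatorname{Re}\gamma_j=\gamma\cos\frac{2\pi j}p.\tag{26}$$

Set $z=\tau_n\omega^je^\zeta$ and $\Phi_n(\zeta)=H_j(z)/n-\zeta$. In a fixed neighbourhood of the segment $[-i\eta,i\eta]$,
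$$\Phi_n(\zeta)=e^{h\zeta}/h-\zeta+O(\tau_n^{\sigma-h}).$$
The limit function has a nondegenerate saddle at $0$, which is the strict maximum of its real part on the segment. Thus $\Phi_n$ has a saddle $\zeta_n=O(\tau_n^{\sigma-h})$, and
$$n\Phi_n(\zeta_n)=n\Phi_n(0)+O(\tau_n^{2\sigma-h})=n\Phi_n(0)+o(\tau_n^\sigma).$$

Translate the segment by $\zeta_n$. The connecting pieces are exponentially smaller. On the new segment,
$$\operatorname{Re}\big[\Phi_n(\zeta_n+is)-\Phi_n(\zeta_n)\big]\le-hs^2/4$$
for small $\eta$ and large $n$. Laplace's method gives
$$I_n^j=K_n^j\,(\tau_n\omega^j)^{-\varepsilon}(1+o(1)),\qquad \ln\frac{|K_n^j|}{M_n}=\Big(\gamma\cos\frac{2\pi j}p+o(1)\Big)\tau_n^\sigma,\tag{27}$$
with $K_n^j$ independent of $\varepsilon$.

The integrand of $I_{n+1}^j$ has one extra factor $1/z$. Evaluating it on the same path gives
$$K_{n+1}^j/K_n^j\sim(\tau_n\omega^j)^{-1}.\tag{28}$$
Complex conjugation gives $|K_n^{-j}|\sim|K_n^j|$.

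**Step 3: the roots.** Locally in $\varepsilon$, choose a holomorphic solution $v$ with $W(u,v)=1$. Lemma 1, with the single pole $y=0$, shows that $t_n(v)\neq0$ for large $n$ and that $t_n(v)/t_{n+1}(v)\to-y_0$. By (4), (25) and (28),
$$\frac{D_n}{t_{n+1}(v)}=t_n(u)+(y_0+o(1))\,t_{n+1}(u)=\sum_jF_j\tilde I_n^j+O(e^{-\eta'n}M_n),\tag{29}$$
where $\tilde I_n^j=I_n^j(1+o(1))$ is holomorphic in $\varepsilon$.

If $\gamma>0$, the term $j=0$ dominates by (27). After division by $\tilde I_n^0$, expression (29) converges to $F_0$, and Hurwitz's theorem applies. The error $|\varepsilon_{n-1}-\varepsilon_*|$ is comparable to the modulus of this quotient at $\varepsilon_*$. There the leading terms are $j=\pm1$, and $F_{\pm1}(\varepsilon_*)\ne0$. Equation (27) gives the upper bound in (22). Lemma 2, with $\chi=\omega^{-2}\neq1$ from (28), shows that it is attained along a subsequence. This proves (a).

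If $\gamma<0$ and $p$ is even, the term $j=p/2$ dominates, and the normalized limit is $F_{p/2}$. This vanishes exactly when $J(e^{i\pi}y)$ decays as $y\to+\infty$, that is, at the bound states of $U(-y)$. This proves (b).

If $\gamma<0$ and $p$ is odd, the dominant terms are $j=\pm j_0$, where $j_0=(p-1)/2$. Suppose roots converge to $\varepsilon_*$. Evaluate (29) at these roots and apply Lemma 2 with $\chi=\omega^{-2j_0}=\omega$. We obtain $F_{j_0}(\varepsilon_*)=F_{-j_0}(\varepsilon_*)=0$. Since $-j_0+p=j_0+1$, this contradicts Step 1 and proves (c). ∎

As an example, take the perturbed Morse potential
$$U=\beta^2\big[(y-1)^2+\kappa(y-1)^p-1-(-1)^p\kappa\big],\qquad0<\kappa<1,\quad p\ge5 .$$
Its minimum is at $y=1$, and it has bound states for large $\beta$. Equation (21) gives
$$\gamma=\beta\sqrt\kappa\,\Big(y_0-\frac p{p-2}\Big).$$
Every $y_0>p/(p-2)$ yields all the levels. The minimum $y_0=1$ yields none, for any $b>0$ and however small $\kappa$ is. For odd $p$ this is Theorem 3(c). For even $p$ we have $U(-y)>0$ on $y>0$, so Theorem 3(b) shows that the roots leave every compact subset of the half-plane.

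## IV. Conclusion

We have extended the AIM solutions of [1] from two terminating cases to the whole class of potentials rational in $e^{-\delta r}$ defined in Section III, with the boundary condition at the origin imposed. For this class the evaluation point has a simple rule: use the midpoint $e^{-\delta r_0}=\frac12$, after the substitution (16) if other poles are too close. On the whole line, polynomial Morse-type potentials have the threshold $\gamma=0$ given by (21). Table I collects the main cases.

Theorem 1 does not require real coefficients or self-adjointness, so it also applies to Heun and other Fuchsian eigenvalue problems that meet its assumptions. We have not treated the borderline evaluation points, such as $\gamma=0$. The exact centrifugal term is not rational in $y$ and lies outside the class considered.

**Table I.** Convergence of the AIM roots. The last column gives upper bounds on the error.

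| Potential | Domain | Evaluation point | Error after $k$ iterations |
|---|---|---|---|
| Deformed Hulthén, $q<1$, $q\neq0$ | $r>0$ | $y_0=\frac12$ | $\big(\lvert q\rvert/(2-q)+o(1)\big)^k$ |
| Rational $U$ | $r>0$ | any admissible $y_0$ | $\big(\max(y_0,1-y_0)/\rho+o(1)\big)^k$ |
| Morse type, degree $p\ge2$ | $r>0$ | any $0<y_0<1$ | $k^{-(2/p-o(1))k}$ |
| Morse type, degree $p\ge3$ | whole line | $\gamma>0$ | $\exp\{-(\gamma(1-\cos\frac{2\pi}p)+o(1))\tau_k^\sigma\}$ |
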